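# Supersymmetry Algebras and the Momentum Bound in Three Dimensional Euclidean Space

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The supersymmetry (SUSY) algebras in three dimensional Euclidean (3dE) space that are compatible with a positive definite Hilbert space are classified. The number of supercharges, their non-zero spins and the internal symmetry algebra are all arbitrary. Every such algebra is built from three ingredients: supercharges closing on the momentum and on commuting charges, supersymmetric oscillators, and copies of $psu(1,1|2)$ extended by the momentum. Necessary and sufficient conditions for a multiplet to have positive norm are found. They give a sharp upper bound on the momentum whenever it enters an anticommutator, even if there is no central charge. The connection with four dimensional Minkowski (4dM) space is worked out.

## 2 Introduction

The SUSY algebras of 4dM with compact internal symmetry were determined in [1]. Other dimensions are treated in [2], where a non-central exception based on $psu(2|2)$ appears in three dimensional Minkowski (3dM) space. In 3dE, McKeon and Sherry [3] examined the algebra
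$$\{R,R^\dagger\}=\vec\tau\cdot\vec P+Z\tag{1}$$
and found that positivity gives the upper bound $|\vec p|\le Z$, whose significance they left open. This algebra is also discussed in [4]. Boost-free algebras with one spinor of supercharges are classified in [5], and superalgebras with faithful finite dimensional unitary representations are described in [6].

The work closest to ours is that of de Medeiros [7]. He allows any internal algebra, takes spinor supercharges commuting with the momentum, and works over the complex numbers without imposing positivity. He reduces the three dimensional problem to Filippov triple systems [8] and classifies the cases that come from classical superalgebras. The simple triple systems are known [9], but there is no list of the general ones.

In this paper we show that positivity allows the 3dE problem to be solved completely. Neither the spins of the supercharges, nor their commuting with $\vec P$, nor compactness or reductivity of the internal algebra is assumed. The classification is eq. (22), and the conditions which replace $|\vec p|\le Z$ are eq. (24). The individual ingredients have appeared in other settings; what is new is that they exhaust the possibilities, together with the resulting general bound.

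## 3 The SUSY Algebra

By a SUSY algebra in 3dE we mean a finite dimensional complex Lie superalgebra with an adjoint $\dagger$. This is an antilinear involution reversing the order in every bracket. The Bosonic part is the direct sum of $iso(3)$, with Hermitian generators $\vec J$ and $\vec P$, and an arbitrary internal Lie algebra $\mathfrak k$. Supercharges of spin zero are excluded, as they could generate an arbitrary purely internal superalgebra. (Conventions are collected in the appendix.)

If the algebra acts faithfully on a space with positive definite norm, then
$$\sum_a\{Q_a,Q_a^\dagger\}=0\quad\Longrightarrow\quad Q_a=0\ \text{ for all }a.\tag{2}$$
We call an algebra satisfying (2) *positive*. This is our only further assumption.

We first consider the action of $\vec P$ on the supercharges. The operators $P_1\pm iP_2$ shift $J_3$, so they act nilpotently. As the components of $\vec P$ commute and are rotated into each other, all of them act nilpotently. Let $F_r$ be the span of the $r$-fold commutators of $\vec P$ with supercharges, and suppose that $F_r\ne0=F_{r+1}$ with $r\geq1$. For $S$ and $S'=\sum_i[P_i,Q_i]$ in $F_r$,
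$$\{S,S'\}=\sum_i[P_i,\{S,Q_i\}],$$
which is a translation. Now sum $\{S_a,S_a^\dagger\}$ over a basis of $F_r$ that is orthonormal for a rotationally invariant inner product. The result is a rotationally invariant translation, and so it vanishes. This contradicts (2), and hence
$$[\vec P,Q]=0.\tag{3}$$

By (3) an anticommutator commutes with $\vec P$ and cannot contain $\vec J$. Thus
$$\{Q,Q'\}=B(Q,Q')+\vec T(Q,Q')\cdot\vec P,\qquad B(Q,Q')\in\mathfrak k,\tag{4}$$
where $B$ is rotationally invariant and $\vec T$ is a vector. For $X\in\mathfrak k$ the Jacobi identities give
$$[X,B(Q,Q')]=B([X,Q],Q')+B(Q,[X,Q']),\tag{5a}$$
$$\vec T([X,Q],Q')+\vec T(Q,[X,Q'])=0,\tag{5b}$$
$$[B(Q,Q'),Q'']+\text{cyclic}=0.\tag{5c}$$

Averaging $\{Q,Q^\dagger\}$ over the identity and the rotations through $\pi$ about the three axes leaves $B(Q,Q^\dagger)$, so (2) holds for $B$ alone. As $Q$ runs over a unit sphere, the convex hull of the elements $B(Q,Q^\dagger)$ is therefore a compact set not containing zero. It follows that there is a linear function $\ell$ on $\mathfrak k$ with
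$$\ell\big(B(Q,Q^\dagger)\big)>0\qquad(Q\neq0).\tag{6}$$
Conversely, (6) implies (2).

We now write the supercharges of spin $s$ as $v\otimes m$, with $v$ in the spin $s$ representation and $m$ in a multiplicity space on which $\mathfrak k$ acts. By Schur's lemma $B$ vanishes between different spins, while for equal spins
$$B(v\otimes m,v'\otimes m')=(v,v')\,b_s(m,m'),\tag{7}$$
with $(\,,)$ the invariant bilinear form.

Apply (5c) to $v\otimes m$, $v'\otimes m'$ and $v''\otimes m''$, where $(v,v')\neq0$. The three terms are proportional to $v''$, $v$ and $v'$. Unless all three spins are $\frac12$, we can choose $v''$ outside the span of $v$ and $v'$, and then $b_s(m,m')m''=0$. Consequently, for $s\ge1$ the $b_s$ commute with all supercharges, and the supercharges of spin $s$ commute with all values of $B$.

It remains to deal with spin $\frac12$.

## 4 Spinorial Generators

We denote the spin $\frac12$ supercharges by $Q_\alpha(m)$, linear in $m\in\mathcal M$, and write $[X,Q_\alpha(m)]=Q_\alpha(Xm)$. Then
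$$\{Q_\alpha(m),Q_\beta(n)\}=\epsilon_{\alpha\beta}\,b(m,n)+f(m,n)\,(\vec\tau\epsilon)_{\alpha\beta}\cdot\vec P,\tag{8a}$$
$$Q_\alpha(m)^\dagger=\epsilon_{\alpha\beta}Q_\beta(\bar m),\qquad \bar{\bar m}=-m.\tag{8b}$$
Here $b$ is antisymmetric and $f$ is symmetric. Eq. (8b), which defines the antilinear map $m\to\bar m$, is the symplectic Majorana condition.

Taking the spinor indices $(1,2,1)$ in (5c) gives $b(m,n)k=b(n,k)m$. Hence
$$[m,n,k]\equiv b(m,n)k\quad\text{is totally antisymmetric,}\tag{9}$$
as in [7]. Conversely, (9) implies (5c) for three spinors. From (5a) and (8b),
$$[X,b(m,n)]=b(Xm,n)+b(m,Xn),\tag{10a}$$
$$b(m,n)^\dagger=b(\bar m,\bar n),\qquad\overline{Xm}=-X^\dagger\bar m.\tag{10b}$$
We also define the Hermitian generators
$$H(m)=b(m,\bar m)=H(\bar m).\tag{11}$$
By (6), $\ell(H(m))$ is a positive definite Hermitian form on $\mathcal M$. If $A\in\mathfrak k$ is anti-Hermitian, then (10) gives $H(e^{A}m)=e^{{\rm ad}A}H(m)$.

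Our first step is to diagonalize a Cartan subalgebra, using an idea familiar from the theory of invariant cones [10]. Let $\mathfrak l$ be the span of the $b(m,n)$, and let $H_0=\sum_aH(m_a)$, the sum being over a basis of $\mathcal M$. If a Hermitian $X\in\mathfrak l$ commutes with $H_0$, then
$$\sum_a\ell\big(H(e^{itX}m_a)\big)=\ell(H_0)$$
for all real $t$. Thus $e^{itX}$ is bounded on $\mathcal M$, and $X$ is diagonalizable with real eigenvalues.

Let $\mathfrak t$ be the complex span of a maximal commuting set of Hermitian elements of $\mathfrak l$ containing $H_0$. Then $\mathcal M$ is a sum of weight spaces of $\mathfrak t$, and $m\to\bar m$ reverses the weight. By maximality, the part of $\mathfrak l$ with weight zero is $\mathfrak t$ itself. By polarization, $\mathfrak t$ is spanned by the $H(m)$ with $m$ a weight vector.

Now let $m$ and $n$ have weights $\lambda$ and $\mu$. Eq. (9) gives $\lambda(H(m))=\mu(H(n))=0$. If
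$$\sigma=\mu(H(m)),\qquad\sigma'=\lambda(H(n)),\qquad X=b(m,n),\tag{12}$$
then (9) and (10) show that
$$X\bar m=-\sigma n,\qquad X\bar n=\sigma' m,\tag{13a}$$
$$[X,X^\dagger]=-\sigma H(n)-\sigma'H(m).\tag{13b}$$
Up to exchanging $m$ and $n$ there are three cases.

**(i)** If $\sigma=\sigma'=0$, then $X$ commutes with $X^\dagger$. For any weight vector $k$,
$$H\big(e^{t(X-X^\dagger)}k\big)=H(k)-t\,(\lambda+\mu)(H(k))\,(X+X^\dagger).\tag{14}$$
Applying $\ell$ gives a function linear in $t$ that is never negative, so it is constant. The vector $e^{t(X-X^\dagger)}k$ is then bounded, and the last term of (14) must vanish. If $\lambda+\mu\neq0$, we can choose $k$ with $(\lambda+\mu)(H(k))\ne0$. Since $X$ and $X^\dagger$ have different weights, this forces $X=0$. Thus *in case (i), $b(m,n)$ lies in $\mathfrak t$.*

**(ii)** If $\sigma\ne0=\sigma'$, then $H(n)$ is proportional to $[X,X^\dagger]$ and commutes with $X$ and $X^\dagger$. Its trace on each of its eigenspaces in $\mathcal M$ therefore vanishes. Thus *in case (ii), $H(n)$ annihilates $\mathcal M$.*

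**(iii)** If $\sigma\sigma'\neq0$, we can arrange that $\sigma=\sigma'=1$ by rescaling $m$ and $n$ and replacing them by their conjugates if necessary. Let $\mathcal N$ be the span of $m,n,\bar m,\bar n$, and set
$$L_0=\tfrac12\big(H(n)+H(m)\big),\quad L_+=b(m,n),\quad I_3=\tfrac12\big(H(n)-H(m)\big),\quad I_+=b(\bar n,m),\tag{15}$$
with $L_-=L_+^\dagger$ and $I_-=I_+^\dagger$. Eqs. (10) and (13) show that the $L$ and the $I$ generate commuting algebras $su(1,1)$ and $su(2)$, and that $\mathcal N$ is a doublet under each. The invariant form $f$ on $\mathcal N$ is unique up to a real factor $c$. In terms of $G_{\alpha1}=Q_\alpha(\bar m)$ and $G_{\alpha2}=Q_\alpha(\bar n)$ we obtain
$$\{G_{\alpha A},G^\dagger_{\beta B}\}=\delta_{\alpha\beta}\,(L_0-\vec\tau\cdot\vec I)_{AB}+c\,\delta_{AB}\,(\vec\tau\cdot\vec P)_{\alpha\beta},\tag{16a}$$
$$\{G_{\alpha A},G_{\beta B}\}=\epsilon_{\alpha\beta}\epsilon_{AB}L_-,\qquad[L_0,L_\pm]=\pm L_\pm,\qquad[L_-,L_+]=2L_0,\tag{16b}$$
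$$[L_0,G]=-\tfrac12G,\qquad[L_-,G]=0,\qquad[L_+,G_{\alpha A}]=-\epsilon_{\alpha\beta}\epsilon_{AB}G^\dagger_{\beta B},\tag{16c}$$
$$[\vec I,G_{\alpha A}]=-\tfrac12\vec\tau_{AB}G_{\alpha B}.\tag{16d}$$
This is $psu(1,1|2)$ with the triple extension known from superconformal mechanics [11], the triplet being $c\vec P$.

We next show that $\mathcal N$ decouples from all other supercharges. Let $k$ be a weight vector with
$$L_+k=I_+k=0,\qquad L_0k=rk,\qquad I_3k=jk.$$
As $\mathcal M$ is finite dimensional, $r,j\ge0$. The commutator $[b(m,n),b(\bar n,k)]$ can be evaluated from (10a) in two ways. Letting the first factor act gives $b(m,k)$. Letting the second act gives
$$-b([\bar n,k,m],n)-b(m,[\bar n,k,n])=-(r+j)\,b(m,k).$$
Consequently
$$(1+r+j)\,b(m,k)=0,\tag{17}$$
and $b(m,k)=0$.

By (13a) the pair $(m,k)$ then falls under case (i). In particular $H(m)k=0$, which means $r=j$. The pair $(\bar m,k)$ also falls under case (i), so $b(\bar m,k)\in\mathfrak t$, and
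$$I_-k=[\bar m,n,k]=-b(\bar m,k)\,n$$
is a multiple of $n$. If $j>0$, then $2jk=I_+I_-k$ is a multiple of $I_+n=m$. If $j=0$, then $k$ is a singlet of both algebras.

Such vectors $k$ span the highest weight vectors of $\mathcal M$. Complete reducibility therefore gives $\mathcal M=\mathcal N\oplus\mathcal M'$, where $\mathcal M'$ consists of singlets. Acting on (17) with the generators (15) and their adjoints gives $b(\mathcal N,\mathcal M')=0$. By (9), $b(\mathcal M',\mathcal M')$ then annihilates $\mathcal N$. By (5b), $\vec T$ cannot couple $\mathcal N$ to any other supercharge, of any spin.

We remove blocks $\mathcal N$ in this way until case (iii) no longer occurs. What is left is $\mathcal U\oplus\mathcal W$, where $\mathcal U$ has weight zero and $\mathcal W$ is the sum of the spaces $\mathcal W_\mu$ of non-zero weight.

Let $w\in\mathcal W_\mu$. Some weight vector $m$ has $\mu(H(m))\neq0$, and it can be taken in $\mathcal U\oplus\mathcal W$ because the blocks have decoupled. This is case (ii), so $H(w)$ annihilates $\mathcal M$. Any two weight vectors of $\mathcal W$ now fall under case (i). Hence $b(w,w')$ vanishes unless their weights are opposite, and by polarization it always annihilates $\mathcal M$.

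Since $b(\mathcal U,\mathcal U)\subset\mathfrak t$, the only triple brackets that remain are
$$[u,u',w]=\omega_\mu(u,u')\,w,\qquad\omega_\mu(u,u')=\mu\big(b(u,u')\big),\tag{18}$$
and $\omega_\mu\neq0$ because $\mu\ne0$. (Brackets of this form also occur in triple systems with an indefinite metric [12].) Evaluating $[b(u_1,u_2),b(u_3,w)]$ in two ways gives
$$\omega_\mu(u_1,u_2)\,b(u_3,w)+\text{cyclic}=0.\tag{19}$$

After replacing $\mu$ by $-\mu$ if necessary, we can find $u_\mu$ with $\omega_\mu(u_\mu,\bar u_\mu)=1$. We then call $\mu$ positive. With $x_\mu(u)=\omega_\mu(u,\bar u_\mu)$ and $y_\mu(u)=\omega_\mu(u_\mu,u)=-x_\mu(\bar u)^*$, eq. (19) becomes
$$b(u,w)=x_\mu(u)\,b(u_\mu,w)+y_\mu(u)\,b(\bar u_\mu,w).\tag{20a}$$
Letting this act on $u'$ gives
$$\omega_\mu(u,u')=x_\mu(u)y_\mu(u')-y_\mu(u)x_\mu(u').\tag{20b}$$
So $\omega_\mu$ has rank two, and $\omega_\mu(u,\bar u)\ge0$. The elements $b(u_\mu,w)$ and $b(\bar u_\mu,w)$ act independently on $\mathcal U$, so they span two copies of $\mathcal W_\mu$.

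The form $\vec T$ vanishes on every $Q_\alpha(w)$. For a partner outside $\mathcal W$ this follows from the weights. For a partner in $\mathcal W$ it follows from (5b) with $X=b(u,w)$, which annihilates $\mathcal W$ and maps $\mathcal U$ onto the multiples of $w$.

Let $\mathfrak c$ be the span of $b(\mathcal U,\mathcal U)$, $b(\mathcal W,\mathcal W)$ and the $b_s$ with $s\ge1$. It is Abelian, and the weights $\mu$ define linear functions on it. For $Z\in\mathfrak c$ and $w\in\mathcal W_\mu$, the non-zero brackets involving $\mathcal W$ are
$$\{Q_\alpha(u),Q_\beta(w)\}=\epsilon_{\alpha\beta}b(u,w),\qquad\{Q_\alpha(w),Q_\beta(w')\}=\epsilon_{\alpha\beta}b(w,w'),\tag{21a}$$
$$[b(u,w),Q_\alpha(u')]=-\omega_\mu(u,u')Q_\alpha(w),\tag{21b}$$
$$[b(u,w),b(u',w')]=-\omega_\mu(u,u')b(w,w'),\tag{21c}$$
$$[Z,Q_\alpha(w)]=\mu(Z)Q_\alpha(w),\qquad[Z,b(u,w)]=\mu(Z)b(u,w).\tag{21d}$$

We have thus established the following classification.

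*In every positive SUSY algebra in 3dE, the supercharges commute with $\vec P$ and decompose as*
$$\mathcal C\oplus\mathcal O\oplus\mathcal G_1\oplus\mathcal G_2\oplus\cdots,\tag{22}$$
*where any of the summands may be absent.*

- *$\mathcal C$ consists of the $Q_\alpha(u)$ and all supercharges of spin $s\geq1$. They obey (4), with $B$ in an Abelian algebra $\mathfrak c$ that commutes with $\mathcal C$.*
- *$\mathcal O$ consists of the $Q_\alpha(w)$, which carry non-zero real weights $\pm\mu$ of $\mathfrak c$ and obey (20) and (21). The form $b(w,w')\in\mathfrak c$ pairs opposite weights. Every weight vanishes on $b(\mathcal W,\mathcal W)$ and on the $b_s$ with $s\geq1$.*
- *Each $\mathcal G_i$ obeys (16), with its own generators $L$, $\vec I$ and its own real constant $c_i$.*

*All other brackets among these generators vanish, and some linear function on $\mathfrak c$ is positive on $B(Q,Q^\dagger)$ for every non-zero $Q$ in $\mathcal C$ or $\mathcal O$. Conversely, all such data, with any rotationally covariant $\vec T$ on $\mathcal C$ compatible with $\dagger$, define a positive SUSY algebra.*

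The converse is checked in the appendix. Any further generators of $\mathfrak k$ do not occur in anticommutators and simply act as derivations, that is, as R-symmetries.

Two special cases follow. The span of $B$ is an ideal of $\mathfrak k$, whose radical is $\mathfrak c\oplus b(\mathcal U,\mathcal W)$. If $\mathfrak k$ is reductive this radical is central, so $\mathcal O$ is absent and $\mathfrak c$ consists of central charges. If $\mathfrak k$ is compact it cannot contain $su(1,1)$, so the $\mathcal G_i$ are absent as well.

## 5 Representations

We now represent the algebra spanned by $\vec P$, the supercharges and the values of $B$ on a space with positive definite norm, in the frame where $\vec p=(0,0,p)$ and $p\ge0$.

We start from a joint eigenstate of $\vec P$, $\mathfrak c$ and all the $L_0$ and $I_3$. The operator $\sum_{\mu>0}H(u_\mu)+\sum_iL_0^{(i)}$ is a sum of anticommutators $\{Q,Q^\dagger\}$, and so it is non-negative. It is lowered by at least $\frac12$ by each $G$, and by each $Q_\alpha(w)$ and $b(u,w)$ of negative weight. Applying these repeatedly, we reach a state annihilated by all of them. The operators $I_+$ preserve this property, and $L_0\geq I_3$ by (16a). We therefore arrive at a lowest weight state $|\Omega\rangle$ which also satisfies
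$$Z|\Omega\rangle=z(Z)|\Omega\rangle,\quad L_0^{(i)}|\Omega\rangle=h_i|\Omega\rangle,\quad I_3^{(i)}|\Omega\rangle=j_i|\Omega\rangle,\quad I_+^{(i)}|\Omega\rangle=0.\tag{23}$$
Here $z$ is real on Hermitian elements and, as usual, $2j_i$ is a non-negative integer.

Taking expectation values of $\{Q,Q^\dagger\}$ in this state gives
$$z\big(B(Q,Q^\dagger)\big)\ge p\,\big|T_3(Q,Q^\dagger)\big|\qquad(Q\in\mathcal C),\tag{24a}$$
$$z\big(H(w)\big)\ge0\qquad(w\in\mathcal W),\tag{24b}$$
$$h_i\ge j_i+|c_i|\,p.\tag{24c}$$
In (24a) we have used the rotation through $\pi$ about the first axis, which preserves $B$ and reverses $T_3$. We now show by construction that these conditions are also sufficient.

By (24a), the form $z(B)+pT_3$ is positive semidefinite on the Hermitian supercharges in $\mathcal C$. We represent its null vectors by zero and the remaining directions by generators of a Clifford algebra. Call the resulting operators $Q^{(0)}$.

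For each positive $\mu$, the Hermitian form $z(b(w,\bar w'))$ on $\mathcal W_\mu$ is positive semidefinite by (24b). For its null vectors we set $Q_\alpha(w)$ and $b(u,w)$ to zero, and we choose an orthonormal basis of a complement. To each basis vector $w$ we assign Bosonic oscillators $a,\tilde a$ and Fermionic oscillators $\psi_1,\psi_2$, with total number operator $\hat N$. The operators
$$q_\alpha=\epsilon_{\alpha\beta}\,a^\dagger\psi_\beta-\tilde a\,\psi_\alpha^\dagger\tag{25}$$
satisfy $\{q_\alpha,q_\beta\}=0$ and $\{q_\alpha,q_\beta^\dagger\}=\delta_{\alpha\beta}\hat N$. Eqs. (4) and (21) are then realized by
$$Q_\alpha(w)=\psi_\alpha^\dagger,\qquad b(u,w)=x_\mu(u)\,a^\dagger+y_\mu(u)\,\tilde a^\dagger,\qquad Z=z(Z)+\sum\mu(Z)\hat N,\tag{26a}$$
$$Q_\alpha(u)=Q^{(0)}_\alpha(u)+\sum\big(x_\mu(u)\,q_\alpha-y_\mu(u)\,\epsilon_{\alpha\beta}q_\beta^\dagger\big),\tag{26b}$$
together with $Q=Q^{(0)}$ for the higher spins. The sums run over all the basis vectors $w$, and the Fock vacuum has the labels required in (23).

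For a block $\mathcal G$ at fixed $\vec p$, the algebra is $su(1,1|2)$, whose unitary lowest weight representations are known [13]. A direct construction of the Holstein–Primakoff type is short enough to give here. Take one Bosonic oscillator $\xi$ and two Fermionic oscillators $\chi_A$, with $\hat N=\xi^\dagger\xi+\chi^\dagger\chi$. For any $\kappa\ge0$, the operators
$$G_{1A}=\sqrt{\kappa+\hat N}\,\chi_A,\qquad G_{2A}=-\epsilon_{AB}\,\xi\chi_B^\dagger,\qquad L_-=\sqrt{\kappa+\hat N}\,\xi,$$
$$L_0=\xi^\dagger\xi+\tfrac12(\chi^\dagger\chi+\kappa),\qquad\vec I=\tfrac12\chi^\dagger\vec\tau\chi\tag{27}$$
satisfy (16) with $c\vec P$ replaced by $(0,0,\kappa/2)$.

The Fock vacuum is a lowest weight state with $(h,j,cP_3)=(\kappa/2,0,\kappa/2)$. Rotating the supercharges through $\pi$ gives one with $(\kappa/2,0,-\kappa/2)$. When $\kappa=0$, the state $\chi_1^\dagger|0\rangle$ is a lowest weight state with $(\frac12,\frac12,0)$.

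These three labels add in graded tensor products. We take one factor of the first kind with $\kappa=h-j+cp$, one of the second kind with $\kappa=h-j-cp$, and $2j$ factors of the third kind. Both values of $\kappa$ are non-negative by (24c), and the product state has the labels $(h,j,cp)$.

Multiplying the representations of all the blocks with that of (26) completes the construction. In each factor $J_3$ is bilinear in the Fermions, so for $p>0$ the rotations can be included by Wigner's method of induced representations.

We conclude that *a positive definite multiplet with labels (23) and momentum $p$ exists if and only if (24) holds.* In particular, if the labels are allowed at $p=0$, the allowed momenta are exactly
$$|\vec p|\le p_{\max}=\min\left\{\ \inf_{Q\in\mathcal C}\frac{z(B(Q,Q^\dagger))}{|T_3(Q,Q^\dagger)|}\ ,\ \min_i\frac{h_i-j_i}{|c_i|}\ \right\},\tag{28}$$
where terms with vanishing denominator are omitted. The bound is finite as soon as $\vec P$ occurs in any anticommutator, and it is attained.

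## 6 Reduction From Four Dimensions

We first apply (28) to $N$ Dirac spinors with all $N(2N-1)$ real central charges present:
$$\{R^a,R^{b\dagger}\}=\delta^{ab}\,\vec\tau\cdot\vec P+Z^{ab},\qquad\{R^a_\alpha,R^b_\beta\}=\epsilon_{\alpha\beta}Y^{ab}.\tag{29}$$
Here $Z$ is Hermitian and $Y$ is antisymmetric. With $R^a_\alpha=Q_\alpha(u_a)$, the Hermitian forms $b(u,\bar u')$ and $f(u,\bar u')$ in the basis $(u_a,\bar u_a)$ are
$$\mathcal Z=\begin{pmatrix}Z&-Y\\Y^*&Z^*\end{pmatrix},\qquad\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{30}$$
Eq. (24a) reads $\mathcal Z\pm p\eta\ge0$. For $p>0$ this requires $\mathcal Z>0$, since $\eta$ is invertible.

The two forms can then be diagonalized together. Conjugation preserves $\mathcal Z$ and reverses $\eta$, so the eigenvalues of $\eta\mathcal Z$ come in pairs $\pm Z_a$ with $Z_a>0$. In a basis of eigenvectors, (29) becomes $N$ anticommuting copies of (1) with central charges $Z_a$. Hence
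$$|\vec p|\le\min_aZ_a.\tag{31}$$
The multiplet has $2^{2N}$ states below the bound. At the bound it has $2^{2N-k}$ states, where $k$ is the multiplicity of the smallest $Z_a$.

If $Z^{ab}=E\delta^{ab}$, then (29) is the $N$-extended algebra of 4dM with the boosts omitted. In that case $Z_a^2=E^2-y_a^2$, where the $y_a^2$ are the eigenvalues of $YY^\dagger$, and (31) becomes
$$E^2-\vec p^{\,2}\ge\max_a y_a^2.\tag{32}$$
This is the usual lower bound on the mass [14,15]. The Euclidean upper bound and the Minkowski lower bound are therefore one inequality, solved for different variables. For general $Z^{ab}$, eq. (31) continues to hold although (29) is no longer of the 4dM form.

Supercharges of higher spin do occur. If $\vec S$ denotes the spin $s$ matrices, the algebra
$$\{R,R^\dagger\}=Z+\vec S\cdot\vec P/s,\qquad\{R,R\}=0\tag{33}$$
is positive and has $p_{\max}=Z$. Only one of its $2s+1$ Fermionic oscillators becomes null at the bound.

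To obtain (33) from 4dM, take $N=2s$ and add to $\vec J$ an $su(2)$ R-symmetry acting with spin $s-\frac12$. On the spin $s$ part of the supercharges, $\vec\tau$ then reduces to $\vec S/s$.

The other two summands of (22) cannot be contained in a Poincaré superalgebra of 4dM, where all anticommutators commute with the supercharges [1]. The oscillators (25) are nevertheless familiar, being those of the zero momentum mode of a free massive Wess–Zumino multiplet. The block (16) is the Euclidean counterpart of the exceptional 3dM algebra of [2].

## 7 Discussion

We have found all positive SUSY algebras in 3dE without scalar supercharges, and the exact range of momenta in their lowest weight multiplets. The upper bound of [3] turns out to be unavoidable, since (28) applies to every one of them in which $\vec P$ enters an anticommutator.

The central charge of (1), on the other hand, can be avoided. If $\mathcal O$ is present, then $H(w)$ commutes with all supercharges. If $\mathcal C$ is present without $\mathcal O$, then so does $\mathfrak c$. The only way to have no such charge among the values of $B$ is thus to use the blocks (16) alone, and there $h-j$ takes over the role of $Z$.

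These additional possibilities are special to low dimensions. The derivation of (3) holds in any dimension $d\ge3$. The argument following (7) fails only for representations of the rotation group of dimension at most two. For $d\ge5$ no non-trivial representation is this small, so only the summand $\mathcal C$ survives. This extends the corresponding result of [7] to all non-zero spins, with (3) derived from positivity.

Our results concern algebras and their multiplets. Whether an interacting field theory in 3dE can realize (16) with $c\neq0$ has not been addressed.

## 8 Appendix

We use the Pauli matrices $\vec\tau$, with $\epsilon_{12}=1$ and $[\vec J,Q_\alpha]=-\frac12(\vec\tau Q)_\alpha$. Eq. (8) is then equivalent to
$$\{Q_\alpha(m),Q_\beta(n)^\dagger\}=\delta_{\alpha\beta}\,b(m,\bar n)+f(m,\bar n)\,(\vec\tau\cdot\vec P)_{\alpha\beta}.\tag{A.1}$$

To prove the converse part of (22), we must check the Jacobi identities and positivity. Each $\mathcal G_i$ is a known superalgebra and shares only $\vec P$ and $\vec J$ with the rest, so it suffices to check the identities for $\mathcal C\oplus\mathcal O$. Those containing $\vec J$ or $\vec P$ express covariance.

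- The Bosonic generators form the semidirect sum of $\mathfrak c$ with the two-step nilpotent algebra (21c). They act consistently on the supercharges, because $b(w,w')$ and any product of two $b(u,w)$ act as zero.
- Eq. (5c) holds because the bracket (18) is totally antisymmetric.
- For $X\in\mathfrak c$, eqs. (5a) and (5b) express conservation of weight.
- For $X=b(u,w)$, eq. (5a) reduces to (19) on a pair from $\mathcal U$, which follows from (20). It reduces to (21c) on a mixed pair from $\mathcal U$ and $\mathcal W$, and is trivial otherwise. Eq. (5b) holds because $\vec T$ vanishes on $\mathcal O$.

For positivity, extend the given function on $\mathfrak c$ by $\ell(L_0)=1$ and $\ell(L_\pm)=\ell(\vec I)=\ell(b(u,w))=0$. This satisfies (6).

The realization (26) follows from the anticommutators given after (25), together with
$$\{q_\alpha,\psi_\beta^\dagger\}=\epsilon_{\alpha\beta}a^\dagger,\qquad\{q_\alpha^\dagger,\psi_\beta^\dagger\}=-\delta_{\alpha\beta}\tilde a^\dagger,\tag{A.2}$$
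$$[\tilde a^\dagger,q_\alpha]=\psi_\alpha^\dagger,\qquad[a^\dagger,q_\alpha^\dagger]=-\epsilon_{\alpha\beta}\psi_\beta^\dagger,\qquad[\hat N,q_\alpha]=0.\tag{A.3}$$

For (27) we use $\chi_B^\dagger\chi_A=\frac12\chi^\dagger\chi\,\delta_{AB}+(\vec\tau\cdot\vec I)_{AB}$ and the fact that $G_{2A}$ commutes with $\hat N$. This gives
$$\{G_{1A},G_{1B}^\dagger\}=(\kappa+\hat N)\delta_{AB}-\chi_B^\dagger\chi_A=(L_0+\tfrac\kappa2-\vec\tau\cdot\vec I)_{AB},\tag{A.4}$$
$$\{G_{2A},G_{2B}^\dagger\}=\hat N\delta_{AB}-\chi_B^\dagger\chi_A=(L_0-\tfrac\kappa2-\vec\tau\cdot\vec I)_{AB},\tag{A.5}$$
$$\{G_{1A},G_{2B}\}=\epsilon_{AB}L_-,\qquad[L_-,L_+]=\kappa+\hat N+\xi^\dagger\xi=2L_0,\tag{A.6}$$
$$[L_+,G_{1A}]=-\xi^\dagger\chi_A,\qquad[L_+,G_{2A}]=\epsilon_{AB}G_{1B}^\dagger.\tag{A.7}$$
The anticommutators not obtained from these by taking adjoints vanish, in agreement with (16).
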